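\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\DD}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Regularity up to a no-slip wall for Stokes systems\\ with nearly linear and linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global regularity for nonlinear Stokes systems whose energy space supports neither Korn's inequality nor the negative norm theorem. For an Eyring--Prandtl fluid with the no-slip condition, the velocity gradient is shown to lie in $L^q(\Omega)$ for every $q<\frac n{n-2}$. The second derivatives are integrable in dimension three, and planar flows are smooth up to the boundary. The method also covers a class of laws with bounded stress, for which it shows that the no-slip condition is attained and that no relaxation is needed.
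\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^n$, $n\ge2$, with smooth boundary. The slow steady motion of a generalized Newtonian fluid in $\Omega$ is governed by the system
\begin{equation}\label{sys}
\begin{cases}
-\Div S(\ep(v))+\nabla\pi=\Div F&\text{in }\Omega,\\
\Div v=0&\text{in }\Omega,\\
v=0&\text{on }\partial\Omega,
\end{cases}
\qquad S(\xi)=\Phi'(|\xi|)\frac{\xi}{|\xi|}.
\end{equation}
Here $\ep(v)$ is the symmetric gradient of the velocity, $\pi$ is the pressure, $F$ is a given field of symmetric matrices, and $\Phi$ is a Young function. If $\Phi\in\Delta_2\cap\nabla_2$, then Korn's inequality and Ne\v cas' negative norm theorem hold in the Orlicz spaces attached to \eqref{sys}.

The Eyring--Prandtl law $\Phi'(t)=\operatorname{arsinh}t$ lies outside this class, and both inequalities then lose a logarithm. Breit and Cianchi \cite{BC} quantified the loss in the negative norm theorem, and deduced that $\pi\in\exp L^{1/2}(\Omega)$. As for the velocity, the energy controls $\nabla v$ in $L^1(\Omega)$ but not in $L\log L(\Omega)$, see \cite{BD}. If $\Phi'$ is bounded, the energy does not control $\nabla v$ at all. One then works with functions of bounded deformation, and generalized solutions may slip along the wall \cite{Te}.

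It is natural to ask whether actual solutions suffer these losses when the data are regular. In the interior they do not. For the Eyring--Prandtl law this is due to Fuchs and Seregin \cite{FuS}, who proved interior regularity in the plane and partial regularity in space; see also \cite{FrS}. For linear growth and no divergence constraint, interior Sobolev regularity was obtained in \cite{GK,Gm}. The boundary regularity results known to us require $\Phi\in\Delta_2\cap\nabla_2$: see \cite{KMS,BKR,BR} for fluids of power type, and \cite{BeD} for Orlicz growth without pressure. For scalar problems with linear growth, the attainment of boundary values was characterized in \cite{BBM} by means of barriers, which are not available for \eqref{sys}.

Our purpose is to settle this question at the wall. We consider laws with
$$c\,(1+t)^{-\gamma}\le\Phi''(t)\le C_\delta(1+t)^{\delta-1}\quad\text{for every }\delta>0 .$$
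Theorem \ref{main}, Section \ref{sec3}, states that, if $1\le\gamma<1+\frac2{5n+2}$, then \eqref{sys} has a unique solution, and that it lies in $W^{1,q}_0$ for an explicit range of exponents $q>1$. The Eyring--Prandtl law corresponds to $\gamma=1$. In this case every $q<\frac n{n-2}$ is admissible, which is the range that interior second order estimates give, except for its endpoint. Values $\gamma>1$ allow for bounded stress. Theorem \ref{plane}, Section \ref{sec4}, states that, for $n=2$ and $\gamma$ close to $1$, solutions are smooth up to the boundary, however large the admissible data.

The difficulty is a possible thin layer along the wall, in which the shear rate is huge while the stress hardly changes. Tangential difference quotients, which we use as in \cite{BKR,BR}, do not detect such a layer. We exclude it as follows. The negative norm theorem bounds the pressure in $L^m$ with $m$ very large. By the equation, the average of the shear stress over tangential discs of radius $\ell$ then has a full gradient of order $1/\ell$. Hence a region of large shear that is wide must also be thick, and the energy bound leaves no room for this.

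We do not treat the convective term for large data; for the existence of planar weak solutions in its presence see \cite{BDF}. We do not know whether $\nabla v$ is bounded when $n\ge3$, even in the interior. Our range of $\gamma$ is presumably not optimal, but some restriction is necessary, since Theorem \ref{main} fails for $\gamma>2$.

\section{Function spaces and local coordinates}\label{sec2}

Throughout, $\Phi\in\Delta_2$ is a Young function such that $\xi\mapsto\Phi(|\xi|)$ is smooth. We assume that, for some $\gamma\ge1$ and every $\delta>0$,
\begin{equation}\label{hyp}
c_0(1+t)^{-\gamma}\le\Phi''(t)\le C_\delta(1+t)^{\delta-1}\qquad\text{for }t\ge0,
\end{equation}
and we set $\beta=\gamma-1$. The datum $F$ is Lipschitz continuous in $\overline\Omega$ and satisfies
\begin{equation}\label{load}
\|F\|_\infty<\Phi'(\infty):=\lim_{t\to\infty}\Phi'(t).
\end{equation}
This is the usual safe load condition. It is void if $\Phi$ is superlinear.

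We write $\|\cdot\|_r$ for the norm in $L^r(\Omega)$, and $(u)_E$ for the mean value of $u$ over $E$. The subscript ``div'' denotes divergence free fields. For $1<r<\infty$ we use the following classical facts \cite{Ne,AG,Ga}.
\begin{itemize}
\item Korn's inequality: $\|\nabla u\|_r\le C\|\ep(u)\|_r$ for $u\in W^{1,r}_0(\Omega,\R^n)$.
\item The space $C^\infty_{0,\Div}(\Omega)$ is dense in $W^{1,r}_{0,\Div}(\Omega)$.
\item If $H\in L^r$ annihilates the gradients of these fields, then $\Div H=\nabla\pi$ for some $\pi$ with $(\pi)_\Omega=0$ and $\|\pi\|_r\le C\|H\|_r$.
\item On a bounded Lipschitz domain, a distribution $u$ such that $u$ and $\nabla u$ belong to $W^{-1,2}$ is in $L^2$, with the corresponding estimate.
\end{itemize}

The energy class $\mathcal E$ consists of the divergence free fields $u\in L^1(\R^n,\R^n)$ that vanish outside $\Omega$ and satisfy $\ep(u)\in L^1(\R^n)$ and $\int\Phi(|\ep(u)|)\,dx<\infty$. A \emph{weak solution} to \eqref{sys} is a field $v\in\mathcal E$ such that
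\begin{equation}\label{weak}
\int_\Omega\big(S(\ep(v))+F\big):\nabla\varphi\,dx=0\qquad\text{for every }\varphi\in C^\infty_{0,\Div}(\Omega).
\end{equation}

There is at most one weak solution. By the strict monotonicity of $S$, it suffices to check that $C^\infty_{0,\Div}(\Omega)$ is dense in $\mathcal E$ for the norm $\|\ep(\cdot)\|_{L^\Phi}$. Let $u\in\mathcal E$. Then $u\in L^{n'}$, where $n'=\frac n{n-1}$, see \cite{Te}. Take a partition of unity $\{\zeta_i\}$ subordinate to open sets $O_i$ such that $\Omega\cap O_i$ is starshaped with respect to a ball. Let $z_i\in W^{1,n'}_0(\Omega\cap O_i)$ solve $\Div z_i=u\cdot\nabla\zeta_i$. Each field $\zeta_iu-z_i$ can be approximated by dilation and mollification, since $\Phi\in\Delta_2$. The remainder $\sum z_i$ belongs to $W^{1,n'}_{0,\Div}(\Omega)$, and $L^{n'}\subset L^\Phi$.

We now fix finitely many charts. In each of them, after a rigid motion,
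$$y=(y',y_n)=(x',x_n-g(x'))$$
with $g$ smooth, and the boxes $\QQ_k=(-kd,kd)^{n-1}\times(0,kd)$, $k=1,2,3$, correspond to subsets of $\Omega$. Here $d\le1$. In a \emph{boundary chart}, $\partial\Omega$ is given by $y_n=0$ near $\overline{\QQ_3}$. In an \emph{interior chart}, $g=0$ and $\overline{\QQ_3}\subset\Omega$. Every point of $\overline\Omega$ lies in $\overline{\QQ_1}$ for some chart, with $y_n\ge d/2$ if the chart is interior. The map $x\mapsto y$ preserves volume. The symbols $\partial_\alpha$, $\alpha<n$, and $\partial_n$ denote derivatives in $y$. Vectors and matrices always keep their Cartesian components.

Let $\eta$ be a cut-off function equal to $1$ near $\overline{\QQ_3}$, supported in the region where the above description holds. The field
$$X_\alpha=\partial_{x_n}(\eta y_n)\,e_\alpha-\partial_{x_\alpha}(\eta y_n)\,e_n$$
is divergence free and tangent to $\partial\Omega$, and it acts as $\partial_\alpha$ near $\overline{\QQ_3}$. We call $\mathcal X$ the family of the fields $\sum_\alpha z_\alpha X_\alpha$, with $|z|\le1$, coming from all the charts.

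Finally, set $N=(-\nabla g,1)$ and $\nu=N/|N|$. These depend on $y'$ only. A symmetric matrix $\xi$ splits orthogonally as $\xi=\xi^s+\xi^t$, where
$$\xi^s=\nu\otimes b+b\otimes\nu,\qquad b=(I-\nu\otimes\nu)\,\xi\nu ,$$
is its shear part. If $\xi$ is trace free, then $\xi^t$ is determined by the numbers $\tau_\alpha\cdot\xi\tau_{\alpha'}$, where $\tau_\alpha=e_\alpha+\partial_\alpha g\,e_n$. Hence, if $\Div v=0$, then
\begin{equation}\label{tanpart}
\ep(v)^t\ \text{is a linear function of }\partial_1v,\dots,\partial_{n-1}v\text{ with smooth coefficients.}
\end{equation}

\section{Global integrability of the velocity gradient}\label{sec3}

Our main result involves the exponent
$$q_\gamma=\frac{n-(4n+2)(\gamma-1)}{n-2}\quad\text{if }n\ge3,\qquad q_\gamma=\infty\quad\text{if }n=2 .$$

\begin{theorem}\label{main}
Assume \eqref{hyp} and \eqref{load}, with
\begin{equation}\label{range}
1\le\gamma<1+\frac2{5n+2}.
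\end{equation}
Then $q_\gamma>\gamma$, and \eqref{sys} has a unique weak solution $v$. Moreover,
$$v\in W^{1,q}_0(\Omega,\R^n)\quad\text{for every }q\in(1,q_\gamma),\qquad\pi\in L^m(\Omega)\quad\text{for every }m<\infty .$$
The corresponding norms are bounded in terms of $\Omega$, $\Phi$, the exponents, $\|F\|_{W^{1,\infty}}$, and a positive lower bound for $\Phi'(\infty)-\|F\|_\infty$.
\end{theorem}

\begin{corollary}\label{three}
If $n=3$ and $\gamma=1$, then $v\in W^{2,r}(\Omega,\R^3)$ and $\pi\in W^{1,r}(\Omega)$ for every $r<\frac65$.
\end{corollary}

\begin{example}
The Eyring--Prandtl law has $\Phi''(t)=(1+t^2)^{-1/2}$. Thus $\gamma=1$, and $\nabla v\in L^q(\Omega)$ for every $q<\frac n{n-2}$ and every Lipschitz datum $F$. The same conclusion holds for more slowly growing potentials, such as those with $\Phi''(t)\approx\frac1{t\log t}$ near infinity, since they satisfy \eqref{hyp} for every $\gamma>1$.
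\end{example}

\begin{example}\label{exlin}
If $\Phi''(t)=(1+t^2)^{-\gamma/2}$ with $\gamma>1$, then $\Phi$ has linear growth. In the range \eqref{range}, Theorem \ref{main} excludes both interior discontinuity surfaces and slip at the wall.

For $\gamma>2$ a weak solution need not exist. Normalize $\Phi'(\infty)=1$, and let $\Psi$ be the odd extension of $(\Phi')^{-1}$. Then $\int_0^1\Psi=\int_0^\infty t\Phi''(t)\,dt<\infty$. In the planar annulus $\{1<r<2\}$ take $F=-\sigma_0E$, where
$$E=\tfrac1{\sqrt2}(e_r\otimes e_\theta+e_\theta\otimes e_r),\qquad\sigma_0(r)=\max\{1-\kappa-4(r-1),\,-1+2\kappa\}.$$
By uniqueness, a weak solution has the form $r\omega(r)e_\theta$, with $\omega(1)=\omega(2)=0$. Its stress equals $(\sigma_0+cr^{-2})E$ for a constant $c$, and necessarily $c\le\kappa$. Therefore
$$0=\int_1^2\Psi(\sigma_0+cr^{-2})\frac{dr}r\le\frac14\int_0^1\Psi-\Psi(1-3\kappa)\log\frac43 ,$$
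which is false for small $\kappa>0$.
\end{example}

The proof of Theorem \ref{main} rests on estimates for a family of regularized problems. Fix $\delta\in(0,\frac1{4n})$, put $p=1+\delta$, and define
$$\Phi_\kappa(t)=\Phi(t)+\kappa\big((1+t^2)^{p/2}-1\big)\qquad\text{for }\kappa\in[0,1].$$
Let $S_\kappa$ be the associated stress. Given $\xi$ and $\zeta$, set $a=1+|\xi|+|\zeta|$. Integration of the Hessian along a segment gives
\begin{equation}\label{B}
S_\kappa(\xi)-S_\kappa(\zeta)=\mathbb B(\xi-\zeta),\qquad\mathbb B\text{ symmetric},\qquad c\,a^{-\gamma}\le\mathbb B\le C\,a^{\delta-1}.
\end{equation}
In particular,
\begin{equation}\label{coco}
|S_\kappa(\xi)-S_\kappa(\zeta)|^2\le C(1+|\xi|)^{\delta-1}\big(S_\kappa(\xi)-S_\kappa(\zeta)\big):(\xi-\zeta).
\end{equation}
Unless otherwise stated, constants may depend on $\delta$ but not on $\kappa$. If $\kappa>0$, then \eqref{B} also holds with $\gamma$ replaced by $1-\delta$, or by $1$, and with $c$ depending on $\kappa$.

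In the next three statements, $v\in W^{1,p}_{0,\Div}(\Omega)$ satisfies \eqref{weak} with $S_\kappa$ in place of $S$. We abbreviate
$$D=\ep(v),\qquad\Sigma=S_\kappa(D),\qquad H=\Sigma+F,\qquad K_s=1+\int_\Omega|D|^s\,dx,$$
and, in a chart, $\sigma=\Sigma^s$. Testing with $v$ and using \eqref{load} gives $\|D\|_1+\kappa\|D\|_p^p\le C$. Since $\Phi'(t)^{p'}\le C(1+t)$, it follows that
\begin{equation}\label{energy}
\|D\|_1+\|H\|_{p'}+\|\pi\|_{p'}\le C .
\end{equation}
Moreover, the equation $\Div(H-\pi I)=0$ reads, in a chart,
$$\partial_n\big((H-\pi I)N\big)=-\sum_\alpha\partial_\alpha\big((H-\pi I)e_\alpha\big).$$
The shear part of $H-\pi I$ is $\sigma+F^s$, and it is a linear function of $(H-\pi I)N$ with smooth coefficients independent of $y_n$. Hence
\begin{equation}\label{normal}
\partial_n\sigma=\sum_\alpha\partial_\alpha G_\alpha+G_0\qquad\text{in }\QQ_3,
\end{equation}
where $G_0,\dots,G_{n-1}$ are linear functions of $H$, $\pi$ and $\nabla F$ with smooth coefficients, and $\nabla F$ enters $G_0$ only.

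For $X\in\mathcal X$ with flow $\Theta_h$, write $\Delta_hu=u\circ\Theta_h-u$, and define
$$T=1+\sup_{X\in\mathcal X}\ \sup_{0<|h|\le1}\frac1{h^2}\int_\Omega\Delta_h\Sigma:\Delta_hD\,dx .$$

\begin{lemma}\label{tang}
Let $\gamma>0$ be any exponent for which \eqref{B} holds. Then
\begin{equation}\label{T}
T\le C\big(\|1+|D|\|_{\frac{\gamma p}{2-p}}^{\gamma}+\|D\|_p\big).
\end{equation}
Moreover, for $1<r\le2$ and in every chart,
\begin{equation}\label{w}
\|\partial_\alpha v\|_{W^{1,r}(\QQ_3)}\le C\big(T^{1/2}\|1+|D|\|_{\frac{\gamma r}{2-r}}^{\gamma/2}+\|D\|_r\big).
\end{equation}
\end{lemma}

\begin{proof}
The flow $\Theta_h$ preserves $\Omega$ and the volume. Hence $u\mapsto u_h=(\nabla\Theta_h)^{-1}\,u\circ\Theta_h$ maps $W^{1,p}_{0,\Div}(\Omega)$ into itself, and
$$\nabla u_h=(\nabla u)\circ\Theta_h+h\,\mathcal R_h(x)\big[(u,\nabla u)\circ\Theta_h\big].$$
Here $\mathcal R_h(x)$ is a linear map, bounded and Lipschitz continuous in $x$ uniformly in $h$. Test the equation with $\varphi_{-h}$ and with $\varphi$, and subtract. By \eqref{energy},
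$$\Big|\int_\Omega\Delta_hH:\nabla\varphi\,dx\Big|\le C|h|\,\|\nabla\varphi\|_p\qquad\text{for }\varphi\in W^{1,p}_{0,\Div}(\Omega).$$
Choose $\varphi=v_h-v$, so that $\nabla\varphi=\Delta_h\nabla v+hR$ with $R=\mathcal R_h[(v,\nabla v)\circ\Theta_h]$. Then
\begin{align*}
I_h&:=\int_\Omega\Delta_h\Sigma:\Delta_hD\,dx\\
&=\int_\Omega(\Delta_hH-\Delta_hF):\nabla\varphi\,dx-h\int_\Omega\Sigma:(R\circ\Theta_{-h}-R)\,dx .
\end{align*}
We have $|R\circ\Theta_{-h}-R|\le C\big(|\Delta_h\nabla v|+|\Delta_hv|+|h||\nabla v|+|h||v|\big)$. By Korn's inequality,
\begin{equation}\label{korn}
\|\nabla\varphi\|_r+\|\Delta_h\nabla v\|_r\le C\big(\|\Delta_hD\|_r+|h|\|D\|_r\big).
\end{equation}
Therefore $I_h\le C|h|\big(\|\Delta_hD\|_p+|h|\|D\|_p\big)$. On the other hand, \eqref{B} and H\"older's inequality give
\begin{equation}\label{hold}
\|\Delta_hD\|_r\le C\,I_h^{1/2}\,\|1+|D|\|_{\frac{\gamma r}{2-r}}^{\gamma/2}\qquad\text{for }1<r\le2 .
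\end{equation}
Since $I_h$ is finite, the choice $r=p$ yields \eqref{T}. As $h\to0$, the field $\varphi/h$ tends to $(\nabla v)X-(\nabla X)v$. Thus \eqref{w} follows from \eqref{korn} and \eqref{hold}.
\end{proof}

The next result is the key step.

\begin{proposition}\label{level}
Assume that \eqref{B} holds with $\gamma=1+\beta\ge1$. Let $s>\gamma$, and suppose that $T$ and $K_s$ are finite. Define $r^*$ by
$$\frac1{r^*}=\frac12+\frac\gamma{2s}-\frac1n .$$
Then, for every $\lambda\ge1$,
\begin{equation}\label{lev}
|\{|D|>\lambda\}|\le C\,T\,K_s^{2/n}\lambda^{-b_1}+C\big(T^{1/2}K_s^{\gamma/(2s)}\big)^{r^*}\lambda^{-b_2},
\end{equation}
where
$$b_1=1+\frac{2s}n-\Big(4+\frac2n\Big)\beta-(3+2s)\delta,\qquad b_2=\Big(1-\frac{\beta+\delta}2\Big)r^* .$$
\end{proposition}

\begin{proof}
It suffices to work in the box $\QQ_1$ of one chart. By \eqref{B}, there is $c_1>0$ such that
$$\Phi_\kappa'(\lambda)-\Phi_\kappa'(\lambda/2)\ge4\omega,\qquad\text{where }\omega=c_1\lambda^{-\beta}.$$
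Given a small constant $c_2$, set
$$E=\big\{y\in\QQ_1:\ |D|>\lambda,\ |D^t|\le c_2\lambda^{1-(\beta+\delta)/2}\big\}.$$

\emph{Step 1: the complement of $E$.} Let $\frac1r=\frac12+\frac\gamma{2s}$, so that $1<r<2$. Interpolation and \eqref{energy} give $\|D\|_r\le C\|D\|_s^{1/2}$. By \eqref{tanpart}, \eqref{w} and the Sobolev inequality,
$$\|D^t\|_{L^{r^*}(\QQ_3)}\le C\,T^{1/2}K_s^{\gamma/(2s)} .$$
By Chebyshev's inequality, the measure of $\{y\in\QQ_1:|D|>\lambda\}\setminus E$ is bounded by the second term in \eqref{lev}.

\emph{Step 2: tangential averages.} We have $|\sigma|=\Phi_\kappa'(|D|)\big(1-|D^t|^2/|D|^2\big)^{1/2}$ and $\Phi_\kappa'(\lambda)\le C\lambda^\delta$. If $c_2$ is small enough, then
\begin{equation}\label{big}
|\sigma|\ge\Phi_\kappa'(\lambda)\big(1-c_2^2\lambda^{-\beta-\delta}\big)\ge\Phi_\kappa'(\lambda/2)+3\omega\qquad\text{in }E .
\end{equation}
Let $\varrho\ge0$ be a mollifier supported in the unit ball of $\R^{n-1}$. For $0<\ell\le d$ and $y\in\QQ_2$, define
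$$\sigma^\ell(y)=\int\sigma(y'+\ell z,y_n)\,\varrho(z)\,dz .$$
The translation by $\ell z$ is the flow of a field in $\mathcal X$. The projection onto shear parts is Lipschitz continuous in $y'$, so that $|\Delta_\ell\sigma|\le|\Delta_\ell\Sigma|+C\ell|\Sigma|$. On the set $\{|D|>\lambda\}$ we have $|\Sigma|^2\le C\lambda^{2\delta-1}|D|$. Thus \eqref{coco} and \eqref{energy} imply that
$$\int_E|\sigma-\sigma^\ell|^2\,dy\le C\,T\ell^2\lambda^{2\delta-1}.$$
Consequently,
\begin{equation}\label{bad}
|\{y\in E:|\sigma-\sigma^\ell|>\omega\}|\le C\,T\ell^2\lambda^{2\beta+2\delta-1}.
\end{equation}

\emph{Step 3: a large average persists in the normal direction.} Put $m=p'$, and note that $m>n$. By \eqref{energy} and \eqref{normal}, the full gradient of $\sigma^\ell$ satisfies $\|\nabla\sigma^\ell\|_{L^m(\QQ_2)}\le C/\ell$. Morrey's inequality gives
$$|\sigma^\ell(y)-\sigma^\ell(\bar y)|\le C\ell^{-1}|y-\bar y|^{1-n/m}\qquad\text{for }y,\bar y\in\QQ_2 .$$
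Suppose that $|\sigma(y)-\sigma^\ell(y)|\le\omega$ at some point $y\in E$. By \eqref{big}, we then have $|\sigma^\ell|\ge\Phi_\kappa'(\lambda/2)+\omega$ on a subset of $\QQ_2$ of measure at least $c\rho^n$, where $\rho^{1-n/m}=c\,\ell\omega$. On the other hand,
$$|\sigma|\le\Phi_\kappa'(|D|)\le\Phi_\kappa'(\lambda/2)+C\lambda^{\delta-s}|D|^s\qquad\text{in }\QQ_3 .$$
Average this inequality tangentially and integrate over that subset. The result is
\begin{equation}\label{mass}
\omega\rho^n\le C\lambda^{\delta-s}K_s .
\end{equation}

\emph{Step 4: conclusion.} Choose
$$\ell=C_*\,\lambda^{\beta}\big(K_s\lambda^{\beta+\delta-s}\big)^{\frac1n-\frac1m},$$
with $C_*$ so large that \eqref{mass} is false. If $\ell\le d$, then the set in \eqref{bad} is all of $E$. If $\ell>d$, then
$$|E|\le C\lambda^{-1}\le C\,T\ell^2\lambda^{2\beta+2\delta-1}$$
by \eqref{energy}. Since $K_s\ge1$ and $\frac1m\le\delta$, in both cases $|E|\le C\,TK_s^{2/n}\lambda^{-b_1}$.
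\end{proof}

We also need some information on normal derivatives.

\begin{lemma}\label{norm}
Let $\kappa=0$ and $T<\infty$. Then, in every chart,
\begin{equation}\label{dsigma}
\|\partial_n\sigma\|_{L^2(\QQ_3)}\le C\,T^{1/2}.
\end{equation}
Let $\Delta$ denote a finite difference in $y_n$, and let $a$ be $1$ plus the sum of the two values of $|D|$ involved. Then
\begin{equation}\label{dD}
|\Delta D|\le C\big(a^\gamma|\Delta\sigma|+a^{\beta+\delta}|\Delta D^t|\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{coco}, $\|\partial_\alpha H\|_{L^2(\QQ_3)}\le CT^{1/2}$. Apply $\partial_\alpha=\partial_{x_\alpha}+(\partial_\alpha g)\,\partial_{x_n}$ to the equation $\nabla_x\pi=\Div_xH$. The commutators are $x_n$-derivatives of $L^2$ functions, by \eqref{energy}. Hence $\partial_\alpha\pi$ and its gradient are bounded by $CT^{1/2}$ in $W^{-1,2}$. The negative norm theorem gives $\|\partial_\alpha\pi\|_{L^2(\QQ_3)}\le CT^{1/2}$, and \eqref{dsigma} follows from \eqref{normal}.

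The splitting of matrices does not depend on $y_n$. Thus, by \eqref{B},
\begin{align*}
c\,a^{-\gamma}|\Delta D|^2&\le\Delta\sigma:\Delta D^s+\Delta\Sigma^t:\Delta D^t\\
&\le|\Delta\sigma||\Delta D|+Ca^{\delta-1}|\Delta D||\Delta D^t|,
\end{align*}
which is \eqref{dD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $q_\gamma>\gamma$ follows from $\beta<\frac2{5n}$. Fix $q\in(\gamma,q_\gamma)$. The number $\delta$ will be required to be small in terms of $n$, $\gamma$ and $q$. For $\kappa>0$, let $v_\kappa$ minimize
$$J_\kappa(u)=\int_\Omega\big(\Phi_\kappa(|\ep(u)|)+F:\ep(u)\big)\,dx$$
in $W^{1,p}_{0,\Div}(\Omega)$. The preceding results apply to $v_\kappa$.

\emph{Step 1: iteration.} Proposition \ref{level} bounds $K_{s'}$ in terms of $T$ and $K_s$ whenever $s'<\min\{b_1,b_2\}$. For $\delta=0$, the inequalities $b_1>s$ and $b_2>s$ read
$$s\Big(1-\frac2n\Big)<1-\Big(4+\frac2n\Big)\beta,\qquad s\Big(1-\frac2n\Big)<1-2\beta .$$
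Both hold on $[\gamma,q]$. Hence, for small $\delta$, the quantity $\min\{b_1,b_2\}-s$ has a positive lower bound on this interval. Finitely many iterations then bound $K_q$ in terms of $T$ and $K_s$, for any given $s>\gamma$. The same is true with $\gamma$ replaced by $1$.

\emph{Step 2: finiteness.} Here constants may depend on $\kappa$. Inequality \eqref{T}, with $1-\delta$ in place of $\gamma$, involves only $\|D\|_p$. Thus $T<\infty$. Step 1, with $1$ in place of $\gamma$ and with $s=p$, now shows that $K_q<\infty$.

\emph{Step 3: a bound independent of $\kappa$.} Take $s\in(\gamma,q)$ close to $\gamma$, and then $\delta$ so small that $\frac{\gamma p}{2-p}\le s$. Set $K=K_s$. By \eqref{T}, $T\le CK$. Hence \eqref{lev} gives
$$|\{|D|>\lambda\}|\le C\sum_{i=1}^2K^{a_i}\lambda^{-b_i},\qquad a_1=1+\frac2n,\quad a_2=r^* .$$
We claim that
\begin{equation}\label{close}
(a_i-1)(s-1)<b_i-s\qquad\text{for }i=1,2 .
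\end{equation}
By continuity, it suffices to check this for $s=\gamma$ and $\delta=0$, when $r^*=\frac n{n-1}$. For $i=1$ the inequality is then $\frac{2\beta}n<\frac2n-5\beta$, which is exactly \eqref{range}. For $i=2$ it amounts to $\beta<\frac2{3n}$, which is weaker.

By \eqref{close}, we can choose $\vartheta$ such that $\frac{a_i-1}{b_i-s}<\vartheta<\frac1{s-1}$ for $i=1,2$. Use \eqref{energy} at the levels $\lambda\le K^\vartheta$, and the last estimate for the distribution function at the higher levels. This yields
$$K\le CK^{\vartheta(s-1)}+C\sum_{i=1}^2K^{a_i-\vartheta(b_i-s)} .$$
All the exponents on the right are smaller than $1$, and $K$ is finite. Therefore $K\le C$ and $T\le C$. By Step 1 and Korn's inequality, $\|\nabla v_\kappa\|_q\le C$.

\emph{Step 4: passage to the limit.} Along a sequence $\kappa\to0$, the fields $v_\kappa$ converge weakly in $W^{1,q}_{0,\Div}(\Omega)$ to some $v$. For every $u$ in this space,
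$$J_0(v)\le\liminf J_\kappa(v_\kappa)\le\lim J_\kappa(u)=J_0(u).$$
Thus $v$ minimizes $J_0$, and satisfies \eqref{weak}. By the uniqueness proved in Section \ref{sec2}, $v$ does not depend on $q$. The assertion on $\pi$ follows from \eqref{energy}, since $\delta$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Apply Lemmas \ref{tang} and \ref{norm} with $\kappa=0$ and $\delta$ small. Since $D\in L^q$ for every $q<3$, we have $T<\infty$. By \eqref{w} and \eqref{tanpart}, both $\partial_\alpha D$ and $\partial_nD^t$ belong to $L^r$ for every $r<\frac32$. Inequalities \eqref{dsigma} and \eqref{dD} then give $\partial_nD\in L^r$ for every $r<\frac65$. The conclusion follows, since $|\nabla^2v|\le C|\nabla D|$ and $|\nabla\pi|\le C(|\nabla D|+|\nabla F|)$.
\end{proof}

\section{Classical solutions in the plane}\label{sec4}

In this section $n=2$, and we assume in addition that, for every $\delta>0$,
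\begin{equation}\label{third}
|\Phi'''(t)|\le C_\delta(1+t)^{\delta-2}\qquad\text{for }t\ge0 .
\end{equation}
The Eyring--Prandtl law and the laws of Example \ref{exlin} satisfy this condition.

\begin{theorem}\label{plane}
There is an absolute constant $\gamma_0>1$ with the following property. Let $n=2$, and assume \eqref{hyp}, \eqref{load} and \eqref{third}, with $1\le\gamma\le\gamma_0$. Then the weak solution to \eqref{sys} satisfies
$$v\in C^{1,1/4}(\overline\Omega)\cap W^{2,2}(\Omega),\qquad\pi\in C^{0,1/4}(\overline\Omega).$$
If $F\in C^\infty(\overline\Omega)$, then $v,\pi\in C^\infty(\overline\Omega)$.
\end{theorem}

In particular, the pressure of a planar Eyring--Prandtl flow with a Lipschitz datum is bounded, and not merely in $\exp L^{1/2}(\Omega)$.

The proof compares two powers of $M=1+\|\ep(v)\|_\infty$. The mean oscillation of $\nabla v$ turns out to be of order $M^{3/4+\beta}$ at most. At the level $M$, the ellipticity ratio of the system is of order $M^{\beta+\delta}$ only. Hence the system can be linearized around a point where the maximum is attained.

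We take $\gamma_0<\frac76$. By Theorem \ref{main} and \eqref{T},
\begin{equation}\label{known}
T+\|\nabla v\|_{16}\le C .
\end{equation}
In a chart, write $v=\nabla_x^\perp\psi$, with $\psi=0$ and $\nabla\psi=0$ on the wall if it is a boundary chart. From now on, derivatives of $\psi$ are taken in $y$. Then
$$D=\DD(y)\nabla^2\psi+\mathcal C(y)\nabla\psi,$$
with smooth linear maps $\DD$ and $\mathcal C$. Given $y_0\in\overline{\QQ_1}$ as in Section \ref{sec2} and $r\le d/4$, set $\DD_0=\DD(y_0)$ and
\begin{align*}
Q_r&=\big(y_0+(-r,r)^2\big)\cap\{y_2>0\},\\
e(r)^2&=\big(|\nabla^2\psi-(\nabla^2\psi)_{Q_r}|^2\big)_{Q_r},\\
A(r)&=\DD_0(\nabla^2\psi)_{Q_r}+\mathcal C(y_0)\nabla\psi(y_0).
\end{align*}
Let $B(r)$ be the supremum of the $L^2$ mean oscillations of $\nabla^2\psi$ over the rectangles contained in $Q_r$ and homothetic to it. Note that $e(r)\le B(r)$.

\begin{lemma}\label{bmo}
If $M<\infty$ and $\beta+\delta\le\frac12$, then $\|\nabla^2v\|_2\le CM^\gamma$ and $B(r)\le CM^{3/4+\beta}$.
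\end{lemma}

\begin{proof}
Put $u=\nabla^2\psi$. Inequality \eqref{w} with $r=2$, and then Lemma \ref{norm}, give
$$\|\partial_1u\|_{L^2(\QQ_3)}\le CM^{\gamma/2},\qquad\|\partial_2u\|_{L^2(\QQ_3)}\le CM^\gamma .$$
The first assertion follows.

Let $R=I_1\times I_2\subset\QQ_2$ be a rectangle with sides comparable to $\rho$, and set $\ell=M^{1/2}|I_1|$. If $\ell>d$, then $(|u|^2)_R\le C\rho^{-2}\le CM$ by \eqref{known}. Otherwise, choose an interval $I\supset I_1$ of length $\ell$ such that $I\times I_2\subset\QQ_3$, and let $\bar u(y_2)$ be the mean value of $u(\cdot,y_2)$ over $I$. For $y\in R$,
$$|u(y)-\bar u(y_2)|^2\le\ell\int_I|\partial_1u(t,y_2)|^2\,dt,\qquad\Big(\operatorname*{osc}_{I_2}\bar u\Big)^2\le C\frac\rho\ell\,\|\partial_2u\|^2_{L^2(\QQ_3)} .$$
Hence
$$\big(|u-(u)_R|^2\big)_R\le C\Big(\frac\ell\rho M^\gamma+\frac\rho\ell M^{2\gamma}\Big)\le CM^{3/2+2\beta}.\qedhere$$
\end{proof}

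\begin{lemma}\label{decay}
There is an absolute constant $k$ such that, for $0<\theta\le\frac14$ and $a=1+|A(r)|$,
\begin{equation}\label{dec}
e(\theta r)\le C\,a^{k(\beta+\delta)}\Big[\Big(\theta+\frac{B(r)}{\theta a}\Big)e(r)+\frac{a^\gamma r^{1/2}}\theta\Big].
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A(r)$ and $\Lambda=a^{\beta+\delta}$, and let $\mathbb A$ be the differential of $S$ at $A$. In this proof, $[u]$ denotes $(|u|^2)_{Q_r}^{1/2}$. We have $c\,a^{-\gamma}\le\mathbb A\le C\Lambda a^{-\gamma}$, and
\begin{equation}\label{taylor}
|S(\xi)-S(A)-\mathbb A(\xi-A)|\le Ca^{\delta-2}|\xi-A|^2\qquad\text{for every }\xi .
\end{equation}
This follows from \eqref{third} and \eqref{hyp} if $|\xi-A|\le a/2$, and by estimating each term separately otherwise. After a linear change of variables, $\DD_0\nabla^2$ is, up to an isometry, the trace free Hessian. By the Fourier transform, $[\DD_0\nabla^2\varphi]\ge c[\nabla^2\varphi]$ for $\varphi\in W^{2,2}_0(Q_r)$.

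\emph{Step 1: comparison.} Let $h\in\psi+W^{2,2}_0(Q_r)$ solve
\begin{equation}\label{lin}
\int_{Q_r}\mathbb A\DD_0\nabla^2h:\DD_0\nabla^2\varphi\,dy=0\qquad\text{for every }\varphi\in W^{2,2}_0(Q_r).
\end{equation}
Put $Z=\DD_0\nabla^2\psi+\mathcal C(y_0)\nabla\psi(y_0)$. By \eqref{known}, $\nabla\psi$ is bounded in $C^{0,1/2}$, and $[\nabla^2\psi]+[H]\le Cr^{-1/2}$. Hence $[D-Z]\le Cr^{1/2}$.

Test \eqref{weak} with $\nabla_x^\perp\varphi$, where $\varphi=\psi-h$. Since $S$ and $F$ are Lipschitz continuous, and $\DD_0\nabla^2\varphi$ has zero mean, we obtain
$$\big|\big((S(Z)-S(A)):\DD_0\nabla^2\varphi\big)_{Q_r}\big|\le Cr^{1/2}[\nabla^2\varphi].$$
Now $Z-A=\DD_0\big(\nabla^2\psi-(\nabla^2\psi)_{Q_r}\big)$. Interpolation between $L^2$ and $BMO$ gives $[\,|Z-A|^2\,]\le CB(r)e(r)$. Combining these facts with \eqref{taylor} and \eqref{lin} yields
\begin{equation}\label{comp}
[\nabla^2(\psi-h)]\le C\Big(\Lambda\frac{B(r)}a\,e(r)+a^\gamma r^{1/2}\Big)=:\varkappa .
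\end{equation}

\emph{Step 2: the linear problem.} We claim that
\begin{equation}\label{smooth}
\sup_{Q_{r/4}}|\nabla^3h|\le C\Lambda^{k_0}\,\frac{e(r)+\varkappa}r
\end{equation}
for an absolute constant $k_0$.

If $y_0$ has distance at least $r/2$ from the wall, let $u=h-P$, where $P$ is the quadratic polynomial such that $\nabla^2P=(\nabla^2\psi)_{Q_r}$, and $\psi-P$ and its gradient have zero mean in $Q_r$.

Otherwise, the lower side of $Q_r$ lies on the wall, where $\nabla\psi=0$. The trace and Poincar\'e inequalities for $\nabla(\psi-P)$ then show that $|\partial_1\nabla P|\le Ce(r)$. In this case let $u=h-\frac12(\partial_2^2P)\,y_2^2$, which vanishes on the wall together with its gradient.

In both cases $u$ solves \eqref{lin}, and $[\nabla^2u]\le C(e(r)+\varkappa)$. After scaling, we may suppose that $r=1$ and $1\le\mathbb A\le C\Lambda$. Caccioppoli's inequality, applied successively to $\partial_1^ju$, bounds $\partial_1^j\nabla^2u$ in $L^2$ on smaller rectangles. The equation expresses $\partial_2^2\big(c_1\partial_2^2u+c_2\partial_1\partial_2u\big)$ in terms of $\partial_1^2\nabla^2u$, with $c_1\ge c>0$ and all coefficients bounded by $C\Lambda$. Interpolation in $y_2$ therefore bounds $\partial_2^3u$, and likewise $\partial_1^j\partial_2^3u$. The remaining derivatives are obtained from the equation. Each step costs a fixed power of $\Lambda$, and only finitely many steps are needed to bound $u$ in $W^{5,2}(Q_{1/4})$. This proves \eqref{smooth}.

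Finally, $e(\theta r)\le C\theta^{-1}\varkappa+C\theta r\sup_{Q_{r/4}}|\nabla^3h|$. Inequality \eqref{dec} follows from \eqref{comp} and \eqref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Choose $\gamma_0>1$ and $\delta>0$ so that $k(\beta+\delta)\le\frac1{32}$ whenever $\gamma\le\gamma_0$, where $k\ge1$ is as in Lemma \ref{decay}. For $t\in[0,1]$, let $v_t$ be the weak solution with datum $tF$. All the preceding estimates are uniform in $t$.

\emph{Step 1: an a priori bound.} Suppose that $v=v_t\in C^1(\overline\Omega)$. We show that $M\le C$, and to this end we may assume that $M$ is large. Let $y_0$ be a point where $|D|=M-1$. Then $A(r)\to D(y_0)$ as $r\to0$, and $|A(r)|\le CM$. On the other hand, $|A(r)|\le Cr^{-1/8}$ by \eqref{known}. Hence there is $r_0\le M^{-4}$ such that
$$|A(r_0)|=\frac M2,\qquad|A(r)|\ge\frac M2\quad\text{for }r\le r_0 .$$
Put $\theta=M^{-1/16}$ and $r_j=\theta^jr_0$. By Lemma \ref{bmo}, the coefficient of $e(r_j)$ in \eqref{dec} does not exceed
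$$CM^{\frac1{32}}\big(M^{-\frac1{16}}+M^{\frac1{16}-\frac14+\beta}\big)\le\frac12 .$$
Thus $e(r_{j+1})\le\frac12e(r_j)+CM^2r_j^{1/2}$, and therefore
$$\sum_je(r_j)\le C\big(e(r_0)+1\big)\le CM^{3/4+\beta}.$$
Since $|A(r_{j+1})-A(r_j)|\le C\theta^{-1}e(r_j)$, we conclude that
$$\frac M2-1\le|D(y_0)-A(r_0)|\le CM^{13/16+\beta}.$$
As $\beta\le\frac1{32}$, this gives $M\le C$.

\emph{Step 2: the method of continuity.} Let $\mathcal T$ be the set of those $t\in[0,1]$ for which $v_t\in C^{1,1/4}(\overline\Omega)$. Clearly $0\in\mathcal T$.

The set $\mathcal T$ is open. Indeed, at $t\in\mathcal T$ the linearized problem is a Stokes type system with H\"older continuous coefficients that are uniformly positive on symmetric matrices. By the Lax--Milgram lemma and the Schauder estimates of \cite{GM}, for every $G\in C^{0,1/4}(\overline\Omega)$ it has a unique solution in $C^{1,1/4}(\overline\Omega)$ with right-hand side $\Div G$. The Legendre condition required in \cite{GM} is achieved by adding a constant multiple of the null Lagrangian $\partial_iu_j\,\partial_ju_i$. Thus the implicit function theorem applies.

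The set $\mathcal T$ is closed. Let $t_j\in\mathcal T$ and $t_j\to t$. By Step 1 and Lemma \ref{bmo}, the fields $v_{t_j}$ are bounded in $W^{2,2}$, and their symmetric gradients are bounded in $L^\infty$. By compactness and uniqueness, $v_t$ has the same bounds. For $v_t$, the number $a$ in Lemma \ref{decay} is therefore bounded. Moreover, $B(r)\to0$ as $r\to0$, uniformly in $y_0$, by the Poincar\'e inequality in the plane. Fix $\theta$ small. For all sufficiently small $r$, inequality \eqref{dec} gives
$$e(\theta r)\le\theta^{1/2}e(r)+Cr^{1/2}.$$
Hence $e(r)\le Cr^{1/4}$, and $v_t\in C^{1,1/4}(\overline\Omega)$ by Campanato's theorem.

It follows that $1\in\mathcal T$, and Lemma \ref{bmo} gives $v\in W^{2,2}(\Omega)$. Since $\nabla\pi=\Div H$ with $H\in C^{0,1/4}(\overline\Omega)$, we also have $\pi\in C^{0,1/4}(\overline\Omega)$. If $F$ is smooth, the usual bootstrap based on the Schauder estimates of \cite{GM} shows that $v$ and $\pi$ are smooth in $\overline\Omega$.
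\end{proof}

\begin{remark}
The linearized problem is invertible at $t=1$. Hence, for each admissible $F$, the classical solution persists when the convective term $\rho\Div(v\otimes v)$ is added to \eqref{sys}, provided that $\rho$ is small enough in terms of the data.
\end{remark}

\end{document}
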